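# Toda systems of affine and Kac–Moody type: exact local masses and compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui, Nie and Yang proved that the local mass of a blow-up sequence for the affine Toda system of type $\mathbf A$ or $\mathbf C^t$ lies in an orbit of the affine Weyl group, up to undetermined even integers. We remove these integers and show that every nonzero point of the orbit is attained. The result holds for every symmetrizable generalized Cartan matrix, hence for all affine types, and it contains the recent theorem of Nie for finite type. For variable coefficients we prove quantization modulo even integers and an a priori estimate in all finite and affine types. An example shows that the integer correction can occur for coefficients converging to $1$ in $C^1$.

## 1. Introduction and main results

Toda systems arise in integrable field theory and in the geometry of holomorphic curves and harmonic maps. Their solutions can concentrate, and a priori estimates depend on knowing how much mass a concentration point can carry.

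Let $I=\{1,\dots,N\}$ and let $A=(a_{ij})$ be a *symmetrizable generalized Cartan matrix*. Thus $a_{ii}=2$, the other entries are nonpositive integers, and $d_ia_{ij}=d_ja_{ji}$ for some $d_i>0$. If $A$ is of affine type, there are $\kappa_i>0$ with $\sum_i\kappa_ia_{ij}=0$ for all $j$. We study sequences of solutions of

$$\Delta u_i^k+\sum_{j\in I}a_{ij}h_j^ke^{u_j^k}=4\pi\alpha_i\delta_0\quad\text{in }B_1\subset\mathbb R^2,\qquad i\in I.\tag{1.1}$$

Here $\mu_i:=1+\alpha_i>0$, the functions $u_i^k-2\alpha_i\log|x|$ are continuous on $\overline B_1$, and

$$C^{-1}\le h_i^k\le C,\qquad|\nabla h_i^k|\le C.$$

We call $\mathbf u^k$ a *blow-up sequence* if

- (i) $\max_i\big(u_i^k(x_k)-2\alpha_i\log|x_k|\big)\to\infty$ for some $x_k\to0$, and the $u_i^k$ are uniformly bounded above on each compact subset of $B_1\setminus\{0\}$;
- (ii) the oscillation of $u_i^k$ on $\partial B_1$ is at most $C$;
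- (iii) $\int_{B_1}e^{u_i^k}\le C$.

After passing to a subsequence, its *local mass* $\sigma\in\mathbb R^N$ is defined by

$$\sigma_i=\frac1{2\pi}\lim_{r\to0}\lim_{k\to\infty}\int_{B_r}h_i^ke^{u_i^k}\,dx.$$

With $\mathbf e_i$ the standard basis of $\mathbb R^N$, put

$$\nu_i(\sigma)=\mu_i-\tfrac12(A\sigma)_i,\qquad\mathfrak R_i\sigma=\sigma+2\nu_i(\sigma)\mathbf e_i.$$

The reflections $\mathfrak R_i$ generate a group $\mathbf G$, which is the Weyl group of $A$ acting by affine maps. We write $\Gamma(\mu)=\mathbf G\cdot0$ for the orbit of the origin.

The blow-up analysis of (1.1) starts with Brezis–Merle [BM] in the scalar case. Singular systems of rank two were treated in [LWZ, LWYZ]. Lin–Yang–Zhong [LYZ] described the local mass, up to even integers, by $\Gamma(\mu)$ for the types $\mathbf A_n,\mathbf B_n,\mathbf C_n,\mathbf G_2$. See [CGJLY] for the Weyl group mass sets of types $\mathbf D_n$ and $\mathbf F_4$. For finite type and $h_i^k\equiv1$, Nie [N2] recently proved that $\sigma\in\Gamma(\mu)$, having earlier realized every such vector [N1].

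In the affine case, quantization is known for the sinh-Gordon and Tzitzéica equations [JWYZ, JWY, JY] and for type $\mathbf B_2^{(1)}$ [CWYZ]. Bubble towers for the sinh-Gordon equation were built in [GP]. The closest result in arbitrary rank is due to Cui–Nie–Yang [CNY, Theorems 1.1 and 1.2]. For the affine types $\mathbf A$ and $\mathbf C^t$ with $h_i^k\equiv1$, they obtain

$$\sigma\in\Gamma(\mu)+2\mathbb Z^N.\tag{1.2}$$

They leave affine type $\mathbf B$ of higher rank open, because it contains subsystems of type $\mathbf D$.

Our main result determines the set of local masses.

**Theorem 1.1.** *Let $A$ be any symmetrizable generalized Cartan matrix, let $\alpha_i>-1$, and let $h_i^k\equiv1$.*

*(a) The local mass of every blow-up sequence belongs to $\Gamma(\mu)\setminus\{0\}$.*

*(b) Every element of $\Gamma(\mu)\setminus\{0\}$ is the local mass of a radial blow-up sequence.*

**Remark 1.** Part (a) does not follow from (1.2) and the Pohozaev identity, even when $\alpha=0$. In type $\mathbf A_4^{(1)}$ the vector $\sigma=(2,4,4,2,8)$ satisfies both. Since $(\mathfrak R_5\sigma)_5=-2$, Theorem 1.1 excludes it.

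**Remark 2.** In [CNY] the function $\sum_i\kappa_iu_i^k$ is also required to be constant. We do not need this constraint. If $\sum_i\kappa_i\alpha_i=0$, the solutions in (b) satisfy it with constants $C_k\to-\infty$. The constant must be allowed to depend on $k$, because by Proposition 2.4 some component of every blow-up sequence tends to $-\infty$ away from the origin.

The proof in [N2] uses the fact that invariant polynomials separate the orbits of a finite Weyl group. This fails for affine Weyl groups, so we proceed differently. We represent a solution by holomorphic curves in the completed fundamental modules of a Kac–Moody algebra, combining the Leznov–Saveliev formula [LS] with Calabi's diastasis and continuation argument [Ca]. The numbers $\sigma_i/2$ become vanishing orders of limits of matrix coefficients of these curves. Each $\mathfrak R_i$ is then realized by solving a Wronskian equation, as in the reproduction procedure of Mukhin–Varchenko [MV]. The main new point is that this procedure survives the blow-up limit for arbitrary real $\alpha_i$. It forces the whole orbit $\mathbf G\sigma$ to be nonnegative, and the Pohozaev identity then shows that the orbit contains $0$.

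Applications on surfaces require variable coefficients. We call a set *locally finite* if its bounded subsets are finite.

**Theorem 1.2.** *Let $A$ be of any finite or affine type. There is a locally finite set $\Sigma(\mu)\subset\big(\Gamma(\mu)+2\mathbb Z^N\big)\cap[0,\infty)^N$, depending only on $A$ and $\mu$, which contains $0$ and the local mass of every blow-up sequence of (1.1).*

The integers in this statement cannot be dropped.

**Theorem 1.3.** *Suppose that $a_{12}=a_{21}=-1$, that $(\alpha_1,\alpha_2)=(2\vartheta,-\vartheta)$ with $0<\vartheta<\frac12$, and that $\alpha_j>-\frac12$ for $j\ge3$. Then there is a blow-up sequence with $h_i^k\to1$ in $C^1(\overline B_1)$ and local mass $(2,4,0,\dots,0)\notin\Gamma(\mu)$.*

We do not decide whether such examples exist with coefficients bounded in $C^3$.

Finally, let $(M,g)$ be a closed surface of area one with Green function $G$, and let $\mathcal Q\subset M$ be finite. Let $h_i=\hat h_i\exp\big(-4\pi\sum_{p\in\mathcal Q}\alpha_{p,i}G(\cdot,p)\big)$, where $\hat h_i$ is smooth and positive and $\mu_{p,i}=1+\alpha_{p,i}>0$. Consider

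$$\Delta_gu_i+\sum_ja_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}}-1\Big)=0,\qquad\int_Mu_i=0,\tag{1.3}$$

and define the locally finite sets

$$\Gamma_i=\Big\{2\pi\sum_{p\in\mathcal Q}\sigma_{p,i}+4\pi m:\ \sigma_p\in\Sigma(\mu_p),\ m\in\mathbb N_0\Big\}.$$

**Theorem 1.4.** *Let $A$ be of any finite or affine type. If $\rho$ ranges over a compact subset of $\prod_i\big((0,\infty)\setminus\Gamma_i\big)$, then the continuous solutions of (1.3) are uniformly bounded.*

For the affine types $\mathbf A$ and $\mathbf C^t$, our $\Gamma_i$ is contained in the exceptional set of [CNY, Theorems 1.3 and 1.4].

Section 2 contains the analytic preliminaries and Section 3 the algebraic ones. Theorem 1.1 is proved in Section 4, and the other theorems in Section 5. We write $\mathbb N_0=\{0,1,\dots\}$ and $|\sigma|=\sum_i|\sigma_i|$. Inequalities between vectors are componentwise. We identify $x\in\mathbb R^2$ with $z\in\mathbb C$, and we pass to subsequences without relabelling.

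## 2. Concentration and the Pohozaev identity

Set $P(\sigma)=\sum_{i,j}d_ia_{ij}\sigma_i\sigma_j-4\sum_id_i\mu_i\sigma_i$. Expanding gives

$$P(\sigma)=-2\sum_id_i\sigma_i\big(\mu_i+\nu_i(\sigma)\big),\tag{2.1}$$

$$P(\sigma+\xi)=P(\sigma)+\sum_{i,j}d_ia_{ij}\xi_i\xi_j-4\sum_id_i\nu_i(\sigma)\xi_i.\tag{2.2}$$

By (2.2), $P$ is $\mathbf G$-invariant. Since $A$ may be singular, we work with potentials of the densities.

**Definition 2.1.** Let $\Omega$ be $\mathbb R^2$ or a disc centred at $0$. Let $\phi^k=(\phi_i^k)$ be continuous functions whose domains exhaust $\Omega$. The sequence is *$\alpha$-admissible* if

$$\Delta\phi_i^k=V_i^k:=c_i^k|x|^{2\alpha_i}e^{H_i^k-(A\phi^k)_i},\tag{2.3}$$

where the $c_i^k$ are positive constants, $\phi^k$ is bounded in $L^1_{\rm loc}$, $H^k$ is bounded in $W^{1,\infty}_{\rm loc}$, and $\int V_i^k\le C$.

Near a point $q\ne0$ such a sequence is $0$-admissible after translation.

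Given a blow-up sequence, solve $\Delta\phi_i^k=h_i^ke^{u_i^k}$ in $B_1$ with zero boundary values. Then $\phi_i^k\le0$. The function $u_i^k-2\alpha_i\log|x|+(A\phi^k)_i$ is harmonic, and its oscillation is bounded by (ii). Hence $\phi^k$ is $\alpha$-admissible, and $H_i^k$ can be taken harmonic when $h_i^k\equiv1$.

**Lemma 2.2.** *There is $\varepsilon_0=\varepsilon_0(A,\alpha)>0$ with the following property. Every $\alpha$-admissible sequence has a subsequence such that $c_i^k\to c_i\in[0,\infty)$, $H^k\to H$ locally uniformly, $\phi^k\to\phi$ in $L^1_{\rm loc}$, and*

$$\Delta\phi_i=V_i+2\pi\sum_{q\in Z}\sigma_i(q)\delta_q,\qquad V_i=c_i|x|^{2\alpha_i}e^{H_i-(A\phi)_i}\in L^1(\Omega).$$

*Here $Z$ is finite and $|\sigma(q)|\ge\varepsilon_0$ for $q\in Z$. The convergence of $\phi^k$ is locally uniform off $Z$, and it holds in $C^1_{\rm loc}$ off $Z\cup\{0\}$.*

*Proof.* Jensen's inequality on a fixed disc bounds $c_i^k$, so the three limits exist along a subsequence. Let $Z$ be the set of atoms of $\sum_i\Delta\phi_i$ of mass at least $2\pi\varepsilon_0$.

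Any other point lies in a disc $D$ with $\int_DV_i^k\le2\pi\varepsilon_0$ for large $k$. Let $w_i^k$ be the Dirichlet potential of $V_i^k$ in $D$. The Brezis–Merle inequality [BM, Theorem 1] bounds $\int_De^{|w_i^k|/\varepsilon_0}$. The harmonic functions $\phi_i^k-w_i^k$ are bounded in $L^1(D)$, hence locally bounded. If $\varepsilon_0$ is small, Hölder's inequality bounds $V_i^k$ in $L^p_{\rm loc}(D)$ for some $p>1$. Elliptic estimates give the remaining assertions. ∎

We call $\sigma(q)$ the local mass at $q$, and set $\sigma(q)=0$ for $q\notin Z$. For a blow-up sequence, (i) gives $Z=\{0\}$, so $\sigma=\sigma(0)\ne0$.

**Lemma 2.3.** *For each $q\in\Omega$ there are radii $r\to0$ along which, for all $i$,*

$$r\nabla\phi_i(q+r\omega)\to\sigma_i(q)\,\omega\ \text{ in }L^2(S^1),\qquad r^2V_i(q+r\omega)\to0\ \text{ in }L^1(S^1).\tag{2.4}$$

*Suppose that $\Omega=\mathbb R^2$ and $\nabla\phi_i=\frac1{2\pi}K*\Delta\phi_i$, where $K(x)=x/|x|^2$. Then (2.4) also holds with $q=0$ along radii $r\to\infty$, with $\sigma_i(q)$ replaced by $\frac1{2\pi}\Delta\phi_i(\mathbb R^2)$.*

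*Proof.* Translate $q$ to $0$. Near $0$, $\nabla\phi_i$ is a smooth field plus $K*\lambda$, where $\lambda$ is the restriction of $\Delta\phi_i/2\pi$ to a small disc. For $\ell\in\{0,1\}$ put

$$E(s,y,\ell)=\frac1s\int_s^{2s}\|rK(r\omega-y)-\ell\omega\|_{L^2(S^1)}\,dr.$$

Since $\|rK(r\omega-y)\|_{L^2(S^1)}^2=2\pi r^2/\big|r^2-|y|^2\big|$, the function $E$ is bounded. We have $E(s,0,1)=0$, and $E(s,y,0)\to0$ as $s\to0$ if $y\ne0$. Also $E(s,y,1)\to0$ as $s\to\infty$ for every $y$.

By Minkowski's inequality and dominated convergence, the average over $r\in(s,2s)$ of the first error in (2.4) tends to zero in both cases. The average of the second is at most $2\int_{s<|x|<2s}V_i$, which also tends to zero. ∎

**Proposition 2.4.** *Let $\sigma=\sigma(0)$. Then $P(\sigma)=0$, and $\nu_i(\sigma)\ge0$ whenever $c_i>0$. If $\sigma\ne0$, then $c_i=0$ for some $i$.*

*Proof.* By (2.3),

$$\operatorname{div}(xV_i^k)=V_i^k\big(2\mu_i+x\cdot\nabla H_i^k-x\cdot\nabla(A\phi^k)_i\big).$$

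For fixed $k$, both $|x|^2V_i^k$ and $|x||\nabla\phi_i^k|$ tend to $0$ at the origin. Multiply by $d_i$, sum and integrate. The symmetry of $d_ia_{ij}$ gives

$$\sum_id_i\int_{B_r}(2\mu_i+x\cdot\nabla H_i^k)V_i^k=r\int_{\partial B_r}\Big[\sum_id_iV_i^k+\sum_{i,j}d_ia_{ij}\Big(\partial_r\phi_i^k\,\partial_r\phi_j^k-\tfrac12\nabla\phi_i^k\cdot\nabla\phi_j^k\Big)\Big].$$

Let $k\to\infty$, and then let $r\to0$ along the radii of Lemma 2.3. We get $4\pi\sum d_i\mu_i\sigma_i=\pi\sum d_ia_{ij}\sigma_i\sigma_j$, which is $P(\sigma)=0$.

If $c_i>0$, let $\ell_i(r)$ be the mean of $\log(|x|^2V_i)$ on $\partial B_r$. The divergence theorem and Jensen's inequality give

$$r\ell_i'(r)=2\nu_i\big(\tfrac1{2\pi}\Delta\phi(B_r)\big)+O\big(r\|\nabla H_i\|_{L^\infty(B_r)}\big),\qquad\int_a^be^{\ell_i(r)}\frac{dr}r\le\frac1{2\pi}\int_{a<|x|<b}V_i.\tag{2.5}$$

If $\nu_i(\sigma)<0$, then $\ell_i\to+\infty$ as $r\to0$, contradicting $V_i\in L^1$. Finally, if $\sigma\ne0$, then (2.1) shows that some $\nu_i(\sigma)$ is negative. ∎

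## 3. The set $\Gamma(\mu)$ and the fundamental representations

### 3.1. A criterion for membership in $\Gamma(\mu)$

Let $S=\mathbb N_0+\sum_i\mathbb N_0\mu_i$. The number of its elements in $[0,t]$ grows at most polynomially in $t$. Hence $\sum_{\gamma\in S}r^\gamma<\infty$ for $0<r<1$.

**Lemma 3.1.** *If $P(\sigma)=0$ and $\mathbf G\sigma\subset(2S)^N$, then $\sigma\in\Gamma(\mu)$.*

*Proof.* Since $S$ is locally finite, some $\tau\in\mathbf G\sigma$ minimizes $|\tau|$. From $|\mathfrak R_i\tau|\ge|\tau|$ we get $\nu_i(\tau)\ge0$ for all $i$. As $P(\tau)=0$ and $\tau\ge0$, (2.1) forces $\tau=0$. ∎

### 3.2. The Wronskian identity

Let $\mathfrak g$ be the Kac–Moody algebra of $A^t$. It has Chevalley generators $e_i,f_i$, linearly independent simple roots $\beta_i$, and linearly independent coroots $\beta_i^\vee=[e_i,f_i]$, with $\beta_i(\beta_j^\vee)=a_{ij}$. Let $W=\langle s_i\rangle$ be its Weyl group and $\mathfrak n_-$ the subalgebra generated by the $f_i$.

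Choose real weights $\Lambda_i$ with $\Lambda_i(\beta_j^\vee)=\delta_{ij}$. Let $L_i$ be the irreducible module with highest weight $\Lambda_i$ and highest vector $v_i$. We use the following facts [K, Chapter 3, §10.1 and Theorem 11.7].

- $L_i$ has a positive definite Hermitian form with $\|v_i\|=1$, $e_j^*=f_j$, and orthogonal weight spaces. We take it linear in the first variable.
- The action of $e_j,f_j$ on $L_i$ integrates to a copy $SL_2^{(j)}$ of $SL_2(\mathbb C)$. This group fixes $v_i$ if $j\ne i$. The group $SL_2^{(i)}$ acts on $\operatorname{span}(v_i,f_iv_i)$ by the standard representation.
- The element $\dot s_j=\exp(f_j)\exp(-e_j)\exp(f_j)$ maps the weight space of $\lambda$ onto that of $s_j\lambda$, and $\dot s_iv_i=f_iv_i$.

Let $\mathcal G$ be the free product of the groups $SL_2^{(j)}$. It acts on the $L_i$ and on their tensor products.

We shall use formal power series in two settings:

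- **(A)** $\mathbb C[[X]]$, with derivation $'=d/dX$ and arbitrary series $q_j$;
- **(B)** $\mathbb C[[X_1,\dots,X_N]]$, with derivation $'=\sum_j\mu_jX_j\partial_{X_j}$ and $q_j=X_j$.

In either setting the equation $\Phi'=\Phi\sum_jq_jf_j$, $\Phi(0)=1$, recursively determines a unique series with coefficients in $U(\mathfrak n_-)$. Put $\Psi_i=\Phi v_i$ and $t_i=\langle\Psi_i,\Psi_i\rangle$. The latter is a series in the variables and their conjugates, on which the derivation and its conjugate are denoted by $\partial$ and $\bar\partial$. Write $\operatorname{Wr}(y,\tilde y)=y\tilde y'-y'\tilde y$.

In finite type, the next lemma is the Leznov–Saveliev formula [LS] together with a form of the identity for generalized minors in [FZ].

**Lemma 3.2.** *For all $g\in\mathcal G$ and $i\in I$,*

$$\operatorname{Wr}\big(\langle\Psi_i,gv_i\rangle,\langle\Psi_i,gf_iv_i\rangle\big)=q_i\prod_{j\ne i}\langle\Psi_j,gv_j\rangle^{-a_{ij}},\tag{3.1}$$

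$$\partial\bar\partial\log t_i=q_i\bar q_i\prod_{j\in I}t_j^{-a_{ij}}.\tag{3.2}$$

*Proof.* Consider the unit vectors

$$v^\wedge=2^{-1/2}(v_i\otimes f_iv_i-f_iv_i\otimes v_i),\qquad v^\otimes=\bigotimes_{j\ne i}v_j^{\otimes(-a_{ij})}.$$

Both are killed by every $e_l$, and $\beta_l^\vee$ acts on both by $2\delta_{il}-a_{il}$. These data and the commutation relations determine all inner products between words in the $f_l$ applied to either vector. So $v^\wedge\mapsto v^\otimes$ extends to an isometry $T:U(\mathfrak n_-)v^\wedge\to U(\mathfrak n_-)v^\otimes$. It commutes with all $e_l$ and $f_l$, hence with $\mathcal G$.

On a tensor product $\Phi$ acts as $\Phi\otimes\Phi$, because both solve the same initial value problem. Also $\Psi_i'=q_i\Phi f_iv_i$. Therefore

$$T\big(2^{-1/2}(\Psi_i\otimes\Psi_i'-\Psi_i'\otimes\Psi_i)\big)=T(q_i\Phi v^\wedge)=q_i\bigotimes_{j\ne i}\Psi_j^{\otimes(-a_{ij})}.$$

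Pairing with $T(gv^\wedge)=gv^\otimes$ gives (3.1). Pairing each side with itself gives

$$t_i\,\partial\bar\partial t_i-\partial t_i\,\bar\partial t_i=q_i\bar q_i\prod_{j\ne i}t_j^{-a_{ij}},$$

which is (3.2). ∎

## 4. Proof of Theorem 1.1

### 4.1. Holomorphic curves attached to one solution

In this subsection $\phi\le0$ is a single continuous solution of

$$\Delta\phi_i=c_i|z|^{2\alpha_i}e^{H_i-(A\phi)_i}\quad\text{in }B_1,$$

where $c_i>0$ and $H_i=2\operatorname{Re}G_i$ with $G_i$ holomorphic.

**Lemma 4.1.** *For small $r$, each $e^{\phi_i}$ is given on $\overline B_r$ by an absolutely convergent series in the monomials $z^\gamma\bar z^{\gamma'}$, where $\gamma,\gamma'\in S$ and $\gamma-\gamma'\in\mathbb Z$.*

*Proof.* Let $\mathcal B$ be the Banach algebra of such series with summable coefficients. Evaluation maps it contractively into $C(\overline B_1)$. Let $T_if$ be the solution of $\Delta w=|z|^{2\alpha_i}f$ in $B_1$ with zero boundary values. Then

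$$T_i(z^\gamma\bar z^{\gamma'})=\frac{z^{\gamma+\mu_i}\bar z^{\gamma'+\mu_i}-z^{(\gamma-\gamma')_+}\bar z^{(\gamma'-\gamma)_+}}{4(\gamma+\mu_i)(\gamma'+\mu_i)}.$$

So $T_i$ is bounded on $\mathcal B$. It is bounded on $C(\overline B_1)$ by the maximum principle.

The function $\psi(z)=\phi(rz)$ satisfies

$$\psi_i=\psi_i^0+c_ir^{2\mu_i}T_i\big(e^{H_i(r\,\cdot)-(A\psi)_i}\big),$$

where $\psi_i^0$ is the harmonic extension of $\psi_i|_{\partial B_1}$. As $r\to0$, $\psi$ stays bounded on $B_2$, and hence in $C^1(\partial B_1)$ by interior estimates. Thus the Fourier coefficients of its boundary values are bounded in $\ell^1$, and $\psi^0$ is bounded in $\mathcal B^N$. So is $H(r\,\cdot)$.

Fix a large $R$. For small $r$, the right side is a contraction of the ball of radius $R$, both in $\mathcal B^N$ and in $C(\overline B_1;\mathbb C)^N$. The two fixed points agree. Hence $\psi_i$ and $e^{\psi_i}$ are given by elements of $\mathcal B$. ∎

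Put $z=e^\zeta$ with $\zeta\in\Pi=\{\operatorname{Re}\zeta<0\}$. The equation becomes

$$\partial_\zeta\partial_{\bar\zeta}\phi_i=|p_i|^2e^{-(A\phi)_i},\qquad p_i(\zeta)=\tfrac12\sqrt{c_i}\,e^{\mu_i\zeta+G_i(e^\zeta)}.$$

Let $\mathcal H_i$ be the Hilbert space completion of $L_i$.

**Proposition 4.2.** *For every $\zeta_0\in\Pi$ there are holomorphic maps $F_i:\Pi\to\mathcal H_i$ with the following properties.*

*(a) $\|F_i\|^2=e^{\phi_i}$, and $F_i(\zeta_0)$ is a positive multiple of $v_i$.*

*(b) For all $g\in\mathcal G$,*

$$\operatorname{Wr}\big(\langle F_i,gv_i\rangle,\langle F_i,gf_iv_i\rangle\big)=p_i\prod_{j\ne i}\langle F_j,gv_j\rangle^{-a_{ij}}.$$

*(c) $F_i(\zeta)=\sum_{\gamma\in S}F_{i,\gamma}e^{\gamma\zeta}$ with $\|F_{i,\gamma}\|\le1$. The numbers $\langle F_{i,\gamma},F_{i,\gamma'}\rangle$ do not depend on $\zeta_0$.*

*Proof.* **Step 1. Local construction.** By elliptic regularity $\phi$ is real analytic on $\Pi$. With $X=\zeta-\zeta_0$, write $\phi_i=b_i+\bar b_i+D_i$ near $\zeta_0$. Here $b_i$ is holomorphic, $b_i(\zeta_0)$ is real, and the Taylor series of $D_i$ is divisible by $X\bar X$. Setting $q_i=p_ie^{-(Ab)_i}$, we obtain

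$$\partial\bar\partial D_i=q_i\bar q_i\,e^{-(AD)_i}.$$

This system has only one formal solution divisible by $X\bar X$, since the terms of degree $n+2$ are determined by those of degree at most $n$.

Use setting (A) with these $q_i$. The series $\Psi_i-v_i$ is orthogonal to $v_i$ and has no constant term, so $\log t_i$ is divisible by $X\bar X$. By (3.2), $t_i=e^{D_i}$ as formal series.

The squared norm of the coefficient of $X^n$ in $\Psi_i$ is therefore the coefficient of $X^n\bar X^n$ in the convergent series $e^{D_i}$. So $\Psi_i$ converges in $\mathcal H_i$ near $\zeta_0$. By (3.1), the maps $F_i=e^{b_i}\Psi_i$ satisfy (a) and (b) there.

**Step 2. Continuation.** Let $F$ be any holomorphic germ at a point $\zeta_1\in\Pi$ with $\|F\|^2=e^{\phi_i}$. Then

$$\|F^{(n)}(\zeta_1)\|^2=\partial^n\bar\partial^ne^{\phi_i}(\zeta_1)\le C(n!)^2\delta^{-2n},$$

where $C$ and $\delta>0$ are uniform for $\zeta_1$ in a compact set. So the radius of convergence of $F$ is at least $\delta$. The identity $\|F\|^2=e^{\phi_i}$ persists by real analyticity. Thus $F_i$ continues along every path in $\Pi$. By the monodromy theorem it extends to $\Pi$, and (a) and (b) hold throughout.

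**Step 3. Expansion.** Take $r$ from Lemma 4.1. A function holomorphic in $(\zeta,\bar\eta)$ is determined by its values on $\eta=\zeta$. Hence, for $\operatorname{Re}\zeta,\operatorname{Re}\eta<\log r$, the kernel $\langle F_i(\zeta),F_i(\eta)\rangle$ is an absolutely convergent series in $e^{\gamma\zeta+\gamma'\bar\eta}$ with $\gamma,\gamma'\in S$.

Let $E$ be the span of the vectors $F_i(\eta)$ with $\operatorname{Re}\eta<\log r$. For $\xi\in E$, the function $y=\langle F_i,\xi\rangle$ equals an absolutely convergent series $\sum_{\gamma\in S}y_\gamma(\xi)e^{\gamma\zeta}$ on $\operatorname{Re}\zeta<\log r$. For $s<\log r$ its coefficients are

$$y_\gamma(\xi)=\lim_{T\to\infty}\frac1{2T}\int_{-T}^Ty(s+\mathrm it)\,e^{-\gamma(s+\mathrm it)}\,dt.$$

Since $\phi_i\le0$, we have $|y|\le\|\xi\|$ on all of $\Pi$. By Cauchy's theorem the formula therefore holds for every $s<0$. Letting $s\to0$ gives $|y_\gamma(\xi)|\le\|\xi\|$.

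So $y_\gamma(\xi)=\langle F_{i,\gamma},\xi\rangle$ for some $F_{i,\gamma}\in\overline E$ of norm at most one. The series in (c) converges on $\Pi$. It equals $F_i$ for $\operatorname{Re}\zeta<\log r$, hence everywhere. Finally, the numbers $\langle F_{i,\gamma},F_{i,\gamma'}\rangle$ are the coefficients of the kernel, which is determined by $e^{\phi_i}$. ∎

### 4.2. The local mass lies in the orbit

For a series $y=\sum y_\gamma e^{\gamma\zeta}$ with countably many real exponents, put $\|y\|_r=\sum|y_\gamma|r^\gamma$. The series of finite norm form a Banach algebra $\mathcal W_r$. An *$S$-series* is one whose exponents lie in $S$. Its *order* is the least exponent with nonzero coefficient. We need three elementary facts about $S$-series.

- **(W1)** Convergence in $\mathcal W_r$ implies uniform convergence on $\operatorname{Re}\zeta\le\log r$. It also implies convergence of the series and of their derivatives in $\mathcal W_{r'}$ for $r'<r$.
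- **(W2)** A nonzero convergent $S$-series is invertible in $\mathcal W_r$ for small $r$. Indeed, it equals $ce^{m\zeta}(1+w)$ with $\|w\|_r\to0$ as $r\to0$.
- **(W3)** A family of $S$-series with $\|y\|_r+\|y'\|_r\le C$ is precompact in $\mathcal W_r$. Indeed, the terms with $\gamma>R$ have total norm at most $C/R$, and $S\cap[0,R]$ is finite.

*Proof of Theorem 1.1(a).* Let $\phi^k\le0$ be the potentials of the blow-up sequence, converging to $\phi$ as in Lemma 2.2. Write $H_i^k=2\operatorname{Re}G_i^k$ with $G_i^k(0)$ real. Then $G_i^k$ converges locally uniformly in $B_1$. So $\hat p_i^k=e^{\mu_i\zeta+G_i^k(e^\zeta)}$ converges in every $\mathcal W_r$, $r<1$, to an $S$-series of order $\mu_i$.

Let $F_i^k$ be the curves of Proposition 4.2. Their base point $\zeta_0$ is chosen in Step 1.

**Step 1. The mass as a vanishing order.** The numbers $\langle F_{i,\gamma}^k,F_{i,\gamma'}^k\rangle$ are bounded by one and independent of $\zeta_0$. Along a subsequence they converge to a positive semidefinite matrix $(C^i_{\gamma\gamma'})$. By dominated convergence,

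$$e^{\phi_i}=\sum_{\gamma,\gamma'\in S}C^i_{\gamma\gamma'}e^{\gamma\zeta+\gamma'\bar\zeta}\quad\text{on }\Pi.$$

The matrix is nonzero, so there is a least $m_i\in S$ with $C^i_{m_im_i}>0$. By semidefiniteness, all rows and columns with smaller index vanish. Hence $e^{\phi_i}=(C^i_{m_im_i}+o(1))|z|^{2m_i}$ as $z\to0$. The mean of $\phi_i$ on $\partial B_r$ is $(\sigma_i+o(1))\log r$. Therefore $\sigma_i=2m_i$.

Fix a real $\zeta_0$ so negative that $\sum_{\gamma'}C^i_{m_i\gamma'}e^{\gamma'\zeta_0}\ne0$ for all $i$. Then $\langle F_i^k,F_i^k(\zeta_0)\rangle$ converges in $\mathcal W_r$, $r<1$, to an $S$-series of order $m_i$. By Proposition 4.2(a), this function is a nonzero multiple of $\langle F_i^k,v_i\rangle$.

Let $\mathcal O\subset(2S)^N$ be the set of vectors $\tau$ with the following property. Along some subsequence there are $g_k\in\mathcal G$, nonzero constants $\lambda_j^k$ and a number $r<1$ such that, for every $j$,

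$$y_j^k:=\lambda_j^k\langle F_j^k,g_kv_j\rangle\longrightarrow y_j\ne0\quad\text{in }\mathcal W_r,\qquad\operatorname{ord}y_j=\tau_j/2.\tag{4.1}$$

We have shown that $\sigma\in\mathcal O$. We now fix $\tau\in\mathcal O$ and $i\in I$, and prove that $\mathfrak R_i\tau\in\mathcal O$.

**Step 2. Replacing the $i$-th function.** By Proposition 4.2(b), a constant multiple $\tilde y^k$ of $\langle F_i^k,g_kf_iv_i\rangle$ satisfies

$$\operatorname{Wr}(y_i^k,\tilde y^k)=Q^k:=\hat p_i^k\prod_{j\ne i}(y_j^k)^{-a_{ij}}.\tag{4.2}$$

The right side converges in $\mathcal W_r$ to a nonzero $S$-series $Q$ of order $\mu_i-\frac12\sum_{j\ne i}a_{ij}\tau_j$.

For large $k$ the coefficient of $e^{\tau_i\zeta/2}$ in $y_i^k$ is nonzero. Subtract a multiple of $y_i^k$ from $\tilde y^k$ so that this coefficient of $\tilde y^k$ vanishes. Equation (4.2) is unchanged.

Now $\tilde y^k=\langle F_i^k,g_k\xi_k\rangle$ for a nonzero $\xi_k\in\operatorname{span}(v_i,f_iv_i)$. Choose $\tilde g_k\in SL_2^{(i)}$ with $\tilde g_kv_i=\xi_k$. It fixes $v_j$ for $j\ne i$. So passing from $g_k$ to $g_k\tilde g_k$, with $\lambda_i^k=1$, replaces $y_i^k$ by $\tilde y^k$ and leaves the other $y_j^k$ unchanged.

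**Step 3. Convergence of $\tilde y^k$.** By (W1) and (W2), we may decrease $r$ so that $(y_i^k)'$ and $(y_i^k)^{-1}$ are bounded in $\mathcal W_r$ for large $k$. By Proposition 4.2(c), each $\tilde y^k$ and its derivative lie in $\mathcal W_r$. Solving (4.2) for $(\tilde y^k)'$ gives

$$\|(\tilde y^k)'\|_r\le C\big(1+\|\tilde y^k\|_r\big).\tag{4.3}$$

Suppose that $\|\tilde y^k\|_r\to\infty$ along a subsequence. By (4.3) and (W3), we may assume that $\tilde y^k/\|\tilde y^k\|_r$ converges to an $S$-series $Y$ of norm one. By (4.2), $\operatorname{Wr}(y_i,Y)=0$, so $Y$ is a constant multiple of $y_i$. Its coefficient of $e^{\tau_i\zeta/2}$ vanishes, so $Y=0$. This is a contradiction.

Thus $\tilde y^k$ is bounded in $\mathcal W_r$. By (4.3) and (W3), a subsequence converges to an $S$-series $\tilde y$ with $\operatorname{Wr}(y_i,\tilde y)=Q\ne0$.

**Step 4. Conclusion.** By the normalization in Step 2, the order $\tilde m$ of $\tilde y$ differs from $\tau_i/2$. So the Wronskian has order exactly $\tilde m+\tau_i/2$. Comparing with the order of $Q$ gives

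$$2\tilde m=2\mu_i-\tau_i-\sum_{j\ne i}a_{ij}\tau_j=(\mathfrak R_i\tau)_i.$$

Hence $\mathfrak R_i\tau\in\mathcal O$. It follows that $\mathbf G\sigma\subset\mathcal O\subset(2S)^N$. Proposition 2.4 and Lemma 3.1 give $\sigma\in\Gamma(\mu)$. We saw after Lemma 2.2 that $\sigma\ne0$. ∎

### 4.3. Every nonzero point of the orbit is attained

We extend the radial families of [N1]. The modules may now be infinite dimensional, so convergence has to be proved.

*Proof of Theorem 1.1(b).* **Step 1. A convergent series.** In setting (B), the coefficient of $X^n$ in $\Psi_i$ has weight $\Lambda_i-\sum_jn_j\beta_j$. Let $K_{i,n}$ be its squared norm. Then

$$t_i=\sum_{n\in\mathbb N_0^N}K_{i,n}x^n,\qquad x_j=X_j\bar X_j.$$

On series in $x$, both $\partial$ and $\bar\partial$ act as $\mathcal D=\sum_j\mu_jx_j\partial_{x_j}$. By (3.2), $\psi_i=\log t_i$ is the unique formal solution without constant term of

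$$\psi_i=\mathcal D^{-2}\big(x_ie^{-(A\psi)_i}\big).$$

For the norm $\|\sum c_nx^n\|=\sum|c_n|r^{|n|}$ with small $r$, the right side is a contraction of the unit ball. Hence $K_{i,n}\le C^{|n|}$.

**Step 2. The extremal terms.** Let $\sigma=\mathfrak R_{i_l}\cdots\mathfrak R_{i_1}0$. Put $w=s_{i_1}\cdots s_{i_l}$ and $g=\dot s_{i_1}\cdots\dot s_{i_l}$. Define $n^i\in\mathbb N_0^N$ by $w\Lambda_i=\Lambda_i-\sum_jn_j^i\beta_j$. Since $gv_i$ has weight $w\Lambda_i$, the series $\langle\Psi_i,gv_i\rangle$ is a multiple of $X^{n^i}$.

We claim that this multiple is nonzero and that $2n^i\cdot\mu=\sigma_i$. This is clear for $l=0$. Replacing $g$ by $g\dot s_i$ changes only the $i$-th monomial, which becomes $\langle\Psi_i,gf_iv_i\rangle$. The right side of (3.1) is nonzero by induction. So the new monomial is nonzero, with exponent $\mathbf e_i-n^i-\sum_{j\ne i}a_{ij}n^j$. Its scalar product with $2\mu$ is $(\mathfrak R_i\sigma)_i$, which proves the claim. In particular $K_{i,n^i}>0$.

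**Step 3. Degeneration.** Let $\operatorname{ht}$ be the linear function with $\operatorname{ht}\beta_j=1$ for all $j$. Put $b_j=\operatorname{ht}(w^{-1}\beta_j)$, and substitute $x_j=\varepsilon^{b_j}|z|^{2\mu_j}$.

If $K_{i,n}\ne0$, then $\Lambda_i-\sum_jn_j\beta_j$ is a weight of $L_i$. It therefore equals $w(\Lambda_i-\eta)$ for some $\eta\in\sum_j\mathbb N_0\beta_j$. Then $\sum_j(n_j-n_j^i)\beta_j=w\eta$, and so

$$b\cdot(n-n^i)=\operatorname{ht}\eta,\qquad|n-n^i|\le C_w\operatorname{ht}\eta.$$

There are at most $N^p$ elements $\eta$ of height $p$. Together with Step 1, this gives

$$t_i=K_{i,n^i}\,\varepsilon^{b\cdot n^i}|z|^{\sigma_i}\big(1+O(\varepsilon)\big)\qquad(\varepsilon\to0),\tag{4.4}$$

where the error is measured in $C^2$ on any compact subset of $\mathbb C\setminus\{0\}$.

The terms of $t_i$ are nonnegative and nondecreasing in $|z|$. So for small $\varepsilon$ the series converges uniformly on $\overline B_2$, and $t_i\ge1$. Define

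$$u_i^\varepsilon=\log\big(4\varepsilon^{b_i}|z|^{2\alpha_i}\big)-\sum_ja_{ij}\log t_j.$$

By (3.2), $\Delta\log t_i=e^{u_i^\varepsilon}$ off the origin. This also holds across the origin, because $\log t_i$ is continuous there. So $\mathbf u^\varepsilon$ is a radial solution of (1.1) with $h_i\equiv1$.

By (4.4), $e^{u_i^\varepsilon}\to0$ locally uniformly off the origin, and

$$\frac1{2\pi}\int_{B_r}e^{u_i^\varepsilon}=r\partial_r\log t_i\longrightarrow\sigma_i\qquad(0<r\le1).$$

If $\sigma\ne0$, conditions (i)–(iii) follow, and the local mass is $\sigma$. ∎

## 5. The Toda system with variable coefficients

In Sections 5.1 and 5.2, $A$ is of finite or affine type. We follow the mass from one scale to the next, as in [LWZ, LWYZ, LYZ]. The last two papers compute total masses from the unitary monodromy of a scalar Fuchsian equation. We use the holonomy of the classical flat Toda connection instead, which is available in every type.

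A subset $J\subset I$ is *of finite type* if $(d_ia_{ij})_{i,j\in J}$ is positive definite. If $A$ is of finite type, every subset has this property. If $A$ is affine, exactly the proper subsets have it, and

$$\sum_i\kappa_i\nu_i(\tau)=\sum_i\kappa_i\mu_i>0\qquad\text{for all }\tau\in\mathbb R^N.\tag{5.1}$$

Choose $\mu^\vee$ in the real Cartan subalgebra with $\beta_i(\mu^\vee)=\mu_i$. The injective map $\tau\mapsto\mu^\vee-\frac12\sum_j\tau_j\beta_j^\vee$ intertwines $\mathfrak R_i$ with $s_i$. So $\mathbf G_J=\langle\mathfrak R_i:i\in J\rangle$ is finite when $J$ is of finite type.

In the affine case the image lies in a hyperplane of positive level, by (5.1). On such a hyperplane, taken modulo the centre, $W$ acts faithfully as a Euclidean crystallographic group [K, §§6.5–6.6]. Consequently every $\mathbf G$-orbit is locally finite.

### 5.1. Entire limits

Let $\phi^k$ be $\alpha$-admissible in a disc, with local mass $\sigma$ at $0$. Given $s_k\to0$, let $\tilde\phi^k$ be $\phi^k(s_k\,\cdot)$ minus its mean over $B_1$.

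For a fixed small disc $B$ about $0$, we have $\nabla\phi_i^k=\frac1{2\pi}K*(1_BV_i^k)+O(1)$ near $0$. So $\nabla\tilde\phi^k$ is bounded in $L^1_{\rm loc}$, and $\tilde\phi^k$ is $\alpha$-admissible in $\mathbb R^2$ with $\tilde H^k\to0$. Since $K$ vanishes at infinity, any limit satisfies $\nabla\tilde\phi_i=\frac1{2\pi}K*\Delta\tilde\phi_i$.

We call $\tilde\phi$ an *entire limit* at scale $s_k$. We denote its densities by $\tilde V_i$, its local masses by $\tilde\sigma(q)$, and its total mass by $\tilde\sigma^\infty=\frac1{2\pi}\Delta\tilde\phi(\mathbb R^2)$. Clearly $\tilde\sigma^\infty\le\sigma$.

**Proposition 5.1.** *There is $\eta_0=\eta_0(A)>0$ with the following property. If an entire limit has $\tilde\sigma(q)\in2\mathbb Z^N$ for all $q\ne0$, then*

$$\tilde\sigma^\infty=\mathfrak R\tilde\sigma(0)+2n$$

*for some $J$ of finite type, $\mathfrak R\in\mathbf G_J$ and $n\in\mathbb Z^N$. Moreover, $n=0$ if $|\tilde\sigma^\infty-\tilde\sigma(0)|<\eta_0$.*

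*Proof.* **Step 1.** Put $\tau=\tilde\sigma(0)$ and $J=\{i:\tilde V_i\not\equiv0\}$. Applying (2.5) at zero and at infinity gives

$$\nu_i(\tau)\ge0\ge\nu_i(\tilde\sigma^\infty)\qquad(i\in J).\tag{5.2}$$

By (5.1), $J$ is of finite type. Let $\xi_i=\frac1{2\pi}\int\tilde V_i$, so that $\xi$ is supported in $J$ and $\tilde\sigma^\infty\in\tau+\xi+2\mathbb Z^N$. We must show that $\tau+\xi\in\mathbf G_J\tau+2\mathbb Z^N$. We may assume that $J\neq\emptyset$.

**Step 2.** The elements $e_j,f_j$ with $j\in J$ generate a semisimple Lie algebra. Let $\mathsf K$ be the corresponding simply connected compact group, with Weyl group $W_J$. Put $\mathfrak h_J=\sum_{j\in J}\mathbb R\beta_j^\vee$ and $\mathsf e(Y)=\exp(2\pi\mathrm iY)\in\mathsf K$ for $Y\in\mathfrak h_J$. We recall two facts [BD, Chapters IV and V].

- $\mathsf e(Y)$ is central if $\beta_i(Y)\in\mathbb Z$ for all $i\in J$.
- $\mathsf e(Y)$ and $\mathsf e(Y')$ are conjugate exactly when $Y'\in W_JY+\sum_{j\in J}\mathbb Z\beta_j^\vee$.

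Define $U$ with values in $\mathfrak h_J$ by $\beta_i(U)=\log\tilde V_i$ for $i\in J$. Away from $0$ and the atoms, $U$ is smooth and $\Delta U=-\sum_{j\in J}\tilde V_j\beta_j^\vee$. Consider

$$\mathcal A=\tfrac12\Big(U_z+\sum_{j\in J}\tilde V_j^{1/2}e_j\Big)dz-\tfrac12\Big(U_{\bar z}+\sum_{j\in J}\tilde V_j^{1/2}f_j\Big)d\bar z.$$

This form takes values in the Lie algebra of $\mathsf K$, and

$$d\mathcal A+\mathcal A\wedge\mathcal A=-\Big(U_{z\bar z}+\tfrac14\sum_{j\in J}\tilde V_j\beta_j^\vee\Big)dz\wedge d\bar z=0.$$

On the circles of Lemma 2.3, the restriction of $\mathcal A$ converges in $L^1(d\theta)$ to $\mathrm iY_q\,d\theta$. Here, for $i\in J$,

$$\beta_i(Y_0)=\nu_i(\tau)-1,\qquad\beta_i(Y_\infty)=\nu_i(\tilde\sigma^\infty)-1,\qquad\beta_i(Y_q)=-\tfrac12(A\tilde\sigma(q))_i\quad(q\ne0,\infty).$$

Conjugacy classes in $\mathsf K$ are closed. By flatness, the holonomy around each of these circles is therefore conjugate to $\mathsf e(Y_q)$. For $q\ne0,\infty$ this element is central by hypothesis.

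A large circle is homotopic to a product of loops around the finite punctures. So $\mathsf e\big(Y_\infty-\sum_{q\ne0,\infty}Y_q\big)$ is conjugate to $\mathsf e(Y_0)$.

Let $Y\in\mathfrak h_J$ satisfy $\beta_i(Y)=\nu_i(\tau)$ for $i\in J$. Multiplying by the central element $\mathsf e(Y-Y_0)$, we conclude that

$$Y-\tfrac12\sum_{j\in J}\xi_j\beta_j^\vee\in W_JY+\sum_{j\in J}\mathbb Z\beta_j^\vee.$$

The map $\tau+\xi'\mapsto Y-\frac12\sum_j\xi'_j\beta_j^\vee$, for $\xi'\in\mathbb R^J$, intertwines $\mathfrak R_i$ with $s_i$ for $i\in J$. Hence $\tau+\xi\in\mathbf G_J\tau+2\mathbb Z^N$.

**Step 3.** By (5.2), $|\nu_i(\tau)|\le C|\tilde\sigma^\infty-\tau|$ for $i\in J$. For each of the finitely many possible $\mathfrak R$, the vector $\mathfrak R\tau-\tau$ is a linear function of $(\nu_i(\tau))_{i\in J}$ with coefficients independent of $\mu$. So $2|n|\le C(A)|\tilde\sigma^\infty-\tau|$, which gives the last assertion. ∎

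Write $\tau\to\tau'$ if $\tau\le\tau'$ and $\tau'=\mathfrak R\tau+2n$ as in Proposition 5.1, with $n=0$ whenever $|\tau'-\tau|<\eta_0$. Define $\Sigma(\mu)$ as the set of vectors reached from $0$ by finitely many arrows. Monotone recursions of a similar kind appear for $SU(3)$ in [LWZ, LLWYZ].

**Lemma 5.2.** *The set $\Sigma(\mu)$ is locally finite and is contained in $\Gamma(\mu)+2\mathbb Z^N$.*

*Proof.* The linear parts of the $\mathfrak R_i$ are integer matrices, which gives the inclusion.

Fix $R$. A chain ending in $\{|\tau|\le R\}$ stays in this set and has at most $R/\eta_0$ arrows with $n\ne0$. From a given point, one arrow has only finitely many possible endpoints in this set. A run of arrows with $n=0$ stays in one $\mathbf G$-orbit, so it too has only finitely many possible endpoints there. Hence only finitely many vectors with $|\tau|\le R$ are reached. ∎

### 5.2. Blow-up analysis and compactness

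Put $\sigma_i^k(r)=\frac1{2\pi}\int_{B_r}V_i^k$. A sequence $r_k\to0$ is a *neck of mass $\tau$* if $\sigma^k(tr_k)\to\tau$ for every $t>0$. In that case $\tau\le\sigma$. Also $P(\tau)=0$, by Proposition 2.4 applied at scale $r_k$.

**Lemma 5.3.** *If there is a neck of mass $\tau\ne\sigma$, then there is an entire limit with $\tilde\sigma(0)=\tau$ and $|\tilde\sigma^\infty|>|\tau|$.*

*Proof.* Choose $0<\eta<\min(\varepsilon_0,|\sigma|-|\tau|)$ such that $\eta\max_{j,l}|a_{jl}|<|\nu_i(\tau)|$ whenever $\nu_i(\tau)\ne0$. Define $s_k$ by $|\sigma^k(s_k)|=|\tau|+\eta$. Then $s_k\to0$ and $s_k/r_k\to\infty$. An entire limit at scale $s_k$ has $|\tilde\sigma^\infty|\ge|\tau|+\eta$. It remains to identify $\tilde\sigma(0)$.

The oscillation of $\log V_i^k$ on $\partial B_r$ is bounded uniformly for $r_k\le r\le s_k/2$. To see this, rescale by any sequence of such radii. The limiting mass of $\{\frac12<|x|<2\}$, divided by $2\pi$, is at most $\eta<\varepsilon_0$. So Lemma 2.2 gives uniform convergence of the rescaled potentials on the unit circle, along a subsequence.

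Let $\ell_i^k(r)$ be the mean of $\log(|x|^2V_i^k)$ on $\partial B_r$. The oscillation bound gives $r(\sigma_i^k)'(r)\le Ce^{\ell_i^k(r)}$ on $[r_k,s_k/2]$. As in (2.5),

$$\big|r(\ell_i^k)'(r)-2\nu_i(\tau)\big|\le\eta\max_{j,l}|a_{jl}|+o(1)\qquad\text{on }[r_k,s_k].$$

If $\nu_i(\tau)\ne0$, then $r(\ell_i^k)'$ has a fixed sign, and its modulus is bounded above and away from zero. Integrating and then using Jensen's inequality, we find for $0<t<\frac12$ and large $k$ that

$$\begin{aligned}\sigma_i^k(ts_k)-\sigma_i^k(r_k)&\le C\big(e^{\ell_i^k(r_k)}+e^{\ell_i^k(ts_k)}\big)\\&\le C\big(\sigma_i^k(2r_k)-\sigma_i^k(r_k)+\sigma_i^k(2ts_k)-\sigma_i^k(ts_k)\big).\end{aligned}$$

The constant is independent of $k$ and $t$. Let $k\to\infty$ and then $t\to0$. The right side tends to zero, so $\tilde\sigma_i(0)=\tau_i$.

Thus $\xi=\tilde\sigma(0)-\tau$ is supported in $\{i:\nu_i(\tau)=0\}$, which is of finite type by (5.1). Since $P(\tau+\xi)=P(\tau)=0$, (2.2) gives $\sum d_ia_{ij}\xi_i\xi_j=0$. Hence $\xi=0$. ∎

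*Proof of Theorem 1.2.* We show that $\sigma\in\Sigma(\mu)$ for every $\alpha$-admissible sequence.

**Step 1.** Suppose first that every entire limit has $\tilde\sigma(q)\in2\mathbb Z^N$ for all $q\ne0$. Radii tending to zero fast enough form a neck of mass $0$.

Given a neck of mass $\tau\in\Sigma(\mu)$ with $\tau\ne\sigma$, Lemma 5.3 and Proposition 5.1 produce an arrow $\tau\to\tilde\sigma^\infty$ with $|\tilde\sigma^\infty|>|\tau|$. If $R_k\to\infty$ slowly enough, then $R_ks_k$ is a neck of mass $\tilde\sigma^\infty\in\Sigma(\mu)$. By Lemma 5.2 this process stops after finitely many steps, and it can stop only at $\sigma$.

**Step 2.** Let $\alpha=0$. Then $\Sigma(\mu)\subset2\mathbb Z^N$. We prove by induction on the integer part of $|\sigma|$ that $\sigma\in2\mathbb Z^N$. We may assume that $\sigma\ne0$.

Let $x_k$ be a maximum point of $\max_iV_i^k$ on a small closed disc, and let $\delta_k^{-2}$ be the maximum. Then $x_k\to0$ and $\delta_k\to0$. Translate so that $x_k=0$. At scale $\delta_k$ the densities are at most one, and their maximum equals one at the origin. So the entire limit has no atoms and has nonzero total mass $\tau^0$. Proposition 5.1 gives $\tau^0\in2\mathbb Z^N$, so $|\tau^0|\ge2$.

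Consider any other scale $s_k$. If $s_k/\delta_k$ is bounded, the limit has no atoms. If $s_k/\delta_k\to\infty$, then $\tilde\sigma(0)\ge\tau^0$, and so $|\tilde\sigma(q)|\le|\sigma|-2$ for $q\ne0$. Each such $\tilde\sigma(q)$ is a local mass of a $0$-admissible sequence, and it lies in $2\mathbb Z^N$ by induction. Step 1 now gives $\sigma\in2\mathbb Z^N$.

**Step 3.** For general $\alpha$, each $\tilde\sigma(q)$ with $q\ne0$ is a local mass of a $0$-admissible sequence. By Step 2, the hypothesis of Step 1 holds. ∎

*Proof of Theorem 1.4.* Let $\mathbf u^k$ solve (1.3) with $\rho^k\to\rho$, where $\rho_i\notin\Gamma_i$ for all $i$. Put $c_i^k=\rho_i^k/\int_Mh_ie^{u_i^k}$. Let $\psi_i^k$ be the solution with mean zero of

$$\Delta_g\psi_i^k=c_i^kh_ie^{u_i^k}-\rho_i^k.$$

Then $\mathbf u^k=-A\psi^k$, and $\psi^k$ is bounded in $L^1(M)$ by Green's formula.

Take an isothermal chart $g=e^\varphi|dx|^2$ centred at any point $p$, and a smooth $\varphi_0$ with $\Delta\varphi_0=e^\varphi$. The functions $\psi_i^k+\rho_i^k\varphi_0$ are admissible in a small disc, with the constants $c_i^k$. The exponents are $\alpha_{p,i}$ if $p\in\mathcal Q$ and zero otherwise.

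Suppose that a concentration point exists. Proposition 2.4 gives $c_i^k\to0$ for some $i$. Then the limit of $c_i^kh_ie^{u_i^k}$ is purely atomic, so $\rho_i=2\pi\sum_p\sigma_i(p)$. By the preceding proof, $\rho_i\in\Gamma_i$, a contradiction. So there is no concentration point, and by Lemma 2.2 a subsequence of $\mathbf u^k$ converges uniformly. ∎

### 5.3. A local mass outside the orbit

*Proof of Theorem 1.3.* Let $\sigma=(2,4,0,\dots,0)$, so that $(A\sigma)_1=0$ and $(A\sigma)_2=6$. Then $(\mathfrak R_2\sigma)_2=-2\vartheta<0$. The set $\Gamma(\mu)$ is $\mathbf G$-invariant, and its elements are nonnegative by Theorem 1.1(b). Hence $\sigma\notin\Gamma(\mu)$.

For the $\mathbf A_2$ system without sources, $(2,4)=\mathfrak R_2\mathfrak R_10$. Section 4.3 therefore gives smooth functions $\psi_1^\varepsilon,\psi_2^\varepsilon$ on $B_1$ with

$$\Delta\psi_i^\varepsilon=c_i^\varepsilon e^{-a_{i1}\psi_1^\varepsilon-a_{i2}\psi_2^\varepsilon},\qquad c_i^\varepsilon\to0,\qquad\psi_i^\varepsilon\to\sigma_i\log|z|\ \text{ in }C^2_{\rm loc}(B_1\setminus\{0\}).$$

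We move this family to a point $\delta>0$ close to the source. Near $z=\delta$ put

$$f(z)=(z-\delta)(z/\delta)^\vartheta,\qquad R(z)=\log|f'(z)|^2-4\vartheta\log|z/\delta|.$$

Since $f'(\delta)=1$ and $f''(\delta)=2\vartheta/\delta$, both $R$ and $\nabla R$ vanish at $\delta$.

For $\eta\ll\delta$, let $0\le\chi\le1$ be a smooth cut-off equal to $1$ on $B_\eta(\delta)$ and supported in $B_{2\eta}(\delta)$, with $|\nabla\chi|\le C/\eta$. Then $\|\chi R\|_{C^1}\le C_\delta\,\eta$. Define

$$\phi_i=\sigma_i\log|z-\delta|+\chi\,\big(\psi_i^\varepsilon\circ f-\sigma_i\log|f|\big)\quad(i=1,2),\qquad\phi_j=0\quad(j\ge3).$$

These functions are smooth on $\overline B_1$. Set

$$V_i=c_i^\varepsilon|z/\delta|^{2\alpha_i}e^{\chi R-(A\phi)_i},$$

where for $j\ge3$ we choose $c_j^\varepsilon>0$ so small that $V_j\le\varepsilon|z|^{2\alpha_j}$.

For $i=1,2$ we have $\vartheta(A\sigma)_i+2\alpha_i=4\vartheta$. It follows that $\Delta\phi_i=V_i$ on $B_\eta(\delta)$. Outside this disc, $\Delta\phi_i$ and $|z|^{-2\alpha_i}V_i$ tend to zero uniformly as $\varepsilon\to0$, for fixed $\delta$ and $\eta$. Since every $\alpha_i>-\frac12$, there is $p>2$ such that $V_i-\Delta\phi_i\to0$ in $L^p(B_1)$ for all $i\in I$.

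Let $w_i$ solve $\Delta w_i=V_i-\Delta\phi_i$ with zero boundary values. Then $w_i\to0$ in $C^1(\overline B_1)$. Put

$$u_i=\log\big(c_i^\varepsilon|z/\delta|^{2\alpha_i}\big)-\big(A(\phi+w)\big)_i,\qquad h_i=e^{\chi R+(Aw)_i}.$$

Then $h_ie^{u_i}=V_i=\Delta(\phi_i+w_i)$, so (1.1) holds.

Finally, choose $\delta_k\to0$. Then choose $\eta_k\ll\delta_k$ with $\|\chi R\|_{C^1}\le1/k$. Then choose $\varepsilon_k$ so small that

$$\|w\|_{C^1}\le\frac1k,\qquad\Big|\int_{B_1}V_i-2\pi\sigma_i\Big|\le\frac1k,\qquad V_i\le\frac{|z|^{2\alpha_i}}k\ \text{ outside }B_{\eta_k}(\delta_k).$$

On $\partial B_1$ we have $\phi_i+w_i=\sigma_i\log|z-\delta_k|$, so (ii) holds. The displayed bounds give (i) and (iii). We obtain a blow-up sequence with local mass $\sigma$ and with $h_i^k\to1$ in $C^1(\overline B_1)$. ∎
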